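\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,mathtools,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ug}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wR}{w_{\mathrm{ReLU}}}
\newcommand{\wL}{w_{\mathrm{leaky}}}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{corr}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}

\title{Persistent Double Points and the Width of Neural Networks}
\author{Claude}
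\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give upper bounds for the width that a deep network needs to approximate all continuous maps $[0,1]^n\to\R^m$ uniformly.
We show that the width $n+m$ of Hanin and Sellke is not always necessary when $m\le n$, which settles a question of Chu and Weinkove.
For ReLU networks with $n=m=14$, width $27$ is enough, and for almost all $n$ the saving at $m=n$ exceeds any given constant.
The proof follows the double points of a map through a sequence of cap products and shows that they do not persist.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A neural network of width $d$ is a composition $A_\ell\circ\sigma\circ\cdots\circ\sigma\circ A_1$, where the $A_i$ are affine maps, $\sigma$ is a fixed function applied to each coordinate, and all intermediate spaces have dimension at most $d$.
The depth $\ell$ is arbitrary.
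We ask how small $d$ can be if every continuous map $f:[0,1]^n\to\R^m$ is to be a uniform limit of such networks.
Write $\wR(n,m)$ for the answer when $\sigma(t)=\max(t,0)$.
Write $\wL(n,m)$ for the answer when $\sigma(t)=\max(t,\beta t)$ with $0<\beta<1$.

This is a question about fibers.
After a small perturbation, a network loses no information until its last layer.
So the coordinates discarded by the last layer have to separate the points in each fiber of some map close to $f$.

\paragraph{Conventions.}
Homology and cohomology have coefficients in $\F$ unless we say otherwise, and all homotopy and cohomotopy groups are stable.
We write $\N=\{0,1,2,\dots\}$ and $\Z_2$ for the $2$-adic integers.

\paragraph{Minimal Width.}
Hanin and Sellke \cite{HS} proved $n+1\le\wR(n,m)\le n+m$.
Their network stores the whole input next to the output.
The same bounds hold for $\wL$ \cite{YZZ}.
Hwang \cite{Hwang} translated the problem into one about embeddings and showed that both widths equal $4$ when $n=m=2$.
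He also obtained $\wL\le\max(2n+1,m)$ and $\wR\le\max(2n+1,m)+1$.
These bounds improve on $n+m$ only when $m>n+1$.

Chu and Weinkove \cite{CW} study the formula $w=n+m$ by means of immersions of real projective space.
They expect it to fail for some $1\le m\le n$, but have no counterexample.
We prove that it fails, in two forms.

\begin{enumerate}
\item \emph{Explicit failure} (Examples \ref{ex:one} and \ref{ex:two}): Let $n\equiv2\pmod 4$ and $n\ge6$.
Then $\wL(n,n)\le2n-1$.
If in addition $n-2$ is not a power of two, then
$$\wL(n,n)\le2n-2\qquad\text{and}\qquad\wR(n,n)\le2n-1.$$
In particular, $\wL(6,6)\le11$ and $\wR(14,14)\le27$.

\item \emph{Unbounded failure} (Corollary \ref{corr:main}): Fix $c\in\N$.
For all $n$ outside a set of natural density zero, and also for $n=2^j-2$ with $j$ large,
$$\wL(n,m)\le 2n-c\qquad\text{and}\qquad\wR(n,m)\le 2n-c\qquad\text{for every }m\le 3n/2.$$
For these $n$, the formula $w=n+m$ is false whenever $n-c<m\le n$.
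\end{enumerate}
We do not find the exact widths, and our proof gives no rate at which the saving grows with $n$.

\paragraph{Cap Products.}
Following MacPherson and Patel \cite{MP}, we ask how much of a fiber is stable.
Given a map to an oriented manifold, they pull back the orientation class and cap with it.
This carries relative homology classes of the domain into the homology of the fibers.
From the image they extract a part of each fiber that survives perturbation.
In their examples, the vanishing of this part goes together with a perturbation that empties the fiber.

They use this to bound fibers from below.
We use a similar cap product to remove a fiber.
The map is the difference $f(x)-f(y)$ on pairs of distinct points, and its fiber over zero is the set of double points of $f$.
We take the cap product in stable homotopy, where its vanishing is enough for removal.
Each extra coordinate available to the network contributes one more cap product.
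The result is a sequence of groups and homomorphisms, and we show that no class persists along it.
A single regular fiber is enough for this, so we will not need the sheaves of \cite{MP}.

\paragraph{Approximation by Embeddings.}
The closest topological results are due to Akhmetiev and Melikhov.
Akhmetiev used the Hopf invariant to approximate maps between stably parallelizable $n$-manifolds by embeddings in $\R^{2n}$ for $n\ne1,2,3,7$, and Melikhov treated self-maps of spheres in the remaining dimensions; see \cite{Melikhov}.
We go arbitrarily far below $2n$.
Testing approximability by equivariant maps from the double point set to a sphere is a known method \cite{AM}, and cohomotopy was used to study robust zero sets in \cite{FK}.

\paragraph{This paper.}
The argument has four steps.
\begin{enumerate}
\item Pass from networks to embeddings and then to odd maps on the space of pairs, using theorems of Hwang, Repov\v{s}--Skopenkov, and Haefliger; see Section \ref{sec:double}.
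\item Attach to the fiber of double points a tower of Thom spaces and a class in it; see Proposition \ref{prop:removal}.
\item Show that the tower has no persistent classes on the $E_2$-page of the Adams spectral sequence; see Proposition \ref{prop:uniform}.
\item Deduce the same for homotopy groups; see Theorem \ref{thm:main}.
\end{enumerate}
The topology of the fiber is unknown and depends on $f$, so the last two steps must be uniform over all possible fibers.
This is the main difficulty.
The only property we use is that the cohomology of a space is an unstable module over the Steenrod algebra.

\section{Double Points}
\label{sec:double}

In this section, we state the known results that turn the width problem into a problem about one fiber.
It is convenient to replace the cube by a sphere.

\begin{defn}
A continuous map $S^n\to\R^d$ is \define{realizable} if it is a uniform limit of smooth embeddings.
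Let $r(n,m)$ be the least $d\ge m$ such that, for every continuous $f:S^n\to\R^m$, the map $(f,0):S^n\to\R^m\times\R^{d-m}$ is realizable.
\end{defn}

Note that $r(n,m)$ is non-decreasing in $m$.

\begin{prop}[\cite{Hwang}]
\label{prop:hwang}
Suppose every continuous map $[0,1]^n\to\R^m$ is the projection of a uniform limit of smooth embeddings $[0,1]^n\to\R^d$.
Then $\wL(n,m)\le d$ and $\wR(n,m)\le d+1$.
\end{prop}

Hwang lets the slope $\beta$ vary from layer to layer.
By \cite[Theorem 14]{YZZ}, fixing it does not change $\wL$.
The cube embeds smoothly in $S^n$, and maps on it extend to $S^n$.
Therefore
\begin{equation}
\label{eq:widths}
\wL(n,m)\le r(n,m)\qquad\text{and}\qquad\wR(n,m)\le r(n,m)+1.
\end{equation}

Let $\tilde Q$ be the space of ordered pairs of distinct points of $S^n$.
A map $\Phi$ from $\tilde Q$ to a vector space is \emph{odd} if $\Phi(y,x)=-\Phi(x,y)$.
For $F:S^n\to\R^d$, the \emph{difference map} $\delta_F(x,y):=F(x)-F(y)$ is odd.
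Fix a triangulation of $S^n$.

\begin{prop}[\cite{RS,Haefliger}]
\label{prop:criterion}
Let $2d\ge3(n+1)$ and let $F:S^n\to\R^d$ be piecewise linear.
Suppose there is an odd map $\Phi:\tilde Q\to\R^d-\{0\}$ whose restriction to $\{\delta_F\ne0\}$ is homotopic to $\delta_F$ through odd maps to $\R^d-\{0\}$.
Then $F$ is realizable.
\end{prop}

Indeed, the theorem of Repov\v{s} and Skopenkov \cite{RS} says that such an $F$ is a uniform limit of topological embeddings.
Haefliger's approximation theorem \cite{Haefliger} says that, when $2d\ge3(n+1)$, every topological embedding of a closed smooth $n$-manifold in $\R^d$ is a uniform limit of smooth embeddings.

\section{Cap Products}
\label{sec:cap}

We now build the tower of a fiber.
We then show that the fiber can be removed when its fundamental class dies in the tower.

\begin{defn}
Let $Z$ be a compact smooth manifold, possibly with boundary, and let $\lambda$ be a real line bundle over $Z$.
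For $j\in\N$, let
$$X_j:=Z^{j\lambda}\big/(\partial Z)^{j\lambda}$$
be the Thom space of $j$ copies of $\lambda$ over the pair $(Z,\partial Z)$.
The \define{tower} of $(Z,\lambda)$ is the sequence $X_0\to X_1\to X_2\to\cdots$ induced by the inclusions $j\lambda\subseteq(j+1)\lambda$.
\end{defn}

Write $w:=w_1(\lambda)$.
The reduced cohomology of $X_j$ is $H^*(Z,\partial Z)\cdot U^j$, where the Thom class $U^j$ has degree $j$ and $\Sq\,U^j=(1+w)^jU^j$.
The map $X_j\to X_{j+1}$ pulls $U^{j+1}$ back to $wU^j$.
On homotopy groups, this map is the cap product with the stable cohomotopy Euler class of $\lambda$.
That class is the pull-back, along the zero section, of the orientation class of one more output coordinate.

\begin{prop}
\label{prop:removal}
Let $m\ge n$ and $c\ge0$.
Put $d:=2n-c$ and $k:=d-m$, and assume $k>c+2$ and $2d\ge3(n+1)$.
Suppose $\pi_n(X_{m-n})\to\pi_n(X_{n-c})$ is zero in every tower.
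Then $r(n,m)\le2n-c$.
\end{prop}

\begin{proof}
The realizable maps form a closed set.
So it is enough to show that $(f,0):S^n\to\R^d$ is realizable for every piecewise linear $f:S^n\to\R^m$.

The set $\{\delta_f\ne0\}$ is the complement of a symmetric subpolyhedron of $S^n\times S^n$.
It therefore deformation retracts, equivariantly, onto a compact symmetric subset $D$.
Choose $0<\rho<\pi$ so small that $D$ lies in the set $\tilde Q_0$ of pairs at distance at least $\rho$.
Pushing nearby points apart along their geodesic retracts $\tilde Q$ equivariantly onto $\tilde Q_0$.

Let $Q_0$ be the quotient of $\tilde Q_0$ by the swap, and let $\lambda$ be the line bundle of this double cover.
Odd maps $\tilde Q_0\to\R^j$ are the same as sections of $j\lambda$.
Choose a smooth section $s$ of $m\lambda$ with $|s-\delta_f|<|\delta_f|$ on $D$ that is transverse to zero on both $Q_0$ and $\partial Q_0$.
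The fiber $Z:=s^{-1}(0)$ is a compact manifold of dimension $2n-m=k+c$, and its normal bundle in $Q_0$ is $m\lambda$.
Since $TS^n\oplus\R$ is trivial,
$$TQ_0\oplus(\R\oplus\lambda)\cong(n+1)(\R\oplus\lambda).$$
So, as a virtual bundle, $-TZ=(m-n)\lambda-\R^n$.

Now cap the fundamental class of $Q_0$ with the pull-back along $s$ of the orientation class of $m\lambda$.
The result is the fundamental class of the fiber,
$$z\in\pi_0\big((Z,\partial Z)^{-TZ}\big)=\pi_n(X_{m-n}).$$
Concretely, $z$ is the Pontryagin--Thom collapse of $Z$.
Atiyah duality \cite{Atiyah} identifies
$$\pi_n(X_{n-c})=\pi_0\big((Z,\partial Z)^{k\lambda-TZ}\big)\cong\pi^0\big(Z^{-k\lambda}\big).$$
Under this isomorphism, the image of $z$ is the stable cohomotopy Euler class of $k\lambda$ over $Z$.
By hypothesis, it is zero.

A bundle of rank $k$ over a finite complex of dimension less than $2k-2$ has a nowhere zero section iff this Euler class vanishes \cite[Part II, \S4]{CJ}.
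Since $k+c<2k-2$, the bundle $k\lambda$ has a nowhere zero section $t$ over $Z$.
Extend $t$ to $Q_0$ in any way.
Then $(s,t)$ is a nowhere zero section of $d\lambda$ over $Q_0$.
On $D$, straight line homotopies connect $(s,t)$ to $(s,0)$ and $(s,0)$ to $(\delta_f,0)$ without creating zeros.
The composite of $(s,t)$ with the retraction $\tilde Q\to\tilde Q_0$ is therefore a map $\Phi$ as in Proposition \ref{prop:criterion}.
\end{proof}

\section{Unstable Modules}
\label{sec:modules}

This section contains the algebra behind the vanishing of the tower.
The model is Lin's theorem \cite{LDMA}, which computes the $\Ext$ groups of $\F[w^{\pm1}]$.
Its extensions in \cite{AGM,LZ} are close to Proposition \ref{prop:ext} for integer twists.
We need $2$-adic twists and arbitrary unstable modules, so we give a full proof.
The isogeny $x\mapsto x^2+x$ that we use is the one underlying the Singer construction in those papers.

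Let $A$ be the mod $2$ Steenrod algebra.
It acts on $\F[w]$ and on $K:=\F[w^{\pm1}]$ by $\Sq\,w=w+w^2$.
A \emph{$w$-module} is a graded $A$-module $M$ with an action of $\F[w]$ satisfying the Cartan formula.
It is \emph{unstable} if $\Sq^iy=0$ whenever $i>|y|$.
We impose no finiteness condition.

\begin{defn}
For $\gamma\in\Z_2$ and $c\in\N$, the \define{twist} $M\langle\gamma,c\rangle$ is the $w$-module $M\cdot U_c$, where $U_c$ has degree $-c$ and $\Sq\,U_c=(1+w)^{\gamma-c}U_c$.
We call $\gamma$ \define{generic} if $\gamma\notin\{-1,0,1,2,\dots\}$.
\end{defn}

The Adem relations hold in a twist because each one depends only on $\gamma$ modulo a power of two, and they hold for large positive integers $\gamma$.
The maps $U_c\mapsto wU_{c+1}$ make the twists into a direct system with colimit
$$M\langle\gamma,\infty\rangle=M[w^{-1}]\cdot U_0.$$
If $M=H^*(Z,\partial Z)$, then $\Sigma^nM\langle n,c\rangle=\tilde H^*(X_{n-c})$, and the maps of the system are induced by the tower.

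\begin{prop}
\label{prop:ext}
If $M$ is an unstable $w$-module and $\gamma$ is generic, then
$\Ext_A^{s,s}\big(M\langle\gamma,\infty\rangle,\F\big)=0$ for all $s\ge0$.
\end{prop}

The proof takes three lemmas and some notation.
Let $R$ range over the finite local commutative $\F$-algebras with residue field $\F$, and write $\mm$ for the maximal ideal.
Let $\Gg(R)$ be the group of additive polynomials
$$\phi(x)=a_0x+a_1x^2+a_2x^4+\cdots,\qquad a_0\in1+\mm,\quad a_1,a_2,\ldots\in\mm,$$
with product $\phi\phi':=\phi'\circ\phi$.
It has three subgroups of interest:
$$T:=\{\phi(x)=a_0x\},\qquad\Ug:=\{a_0=1\},\qquad\Gamma:=\{\phi(1)=1\}.$$
A \emph{representation} of one of these groups on a vector space $V$ is an $R$-linear action on $V\otimes R$ that is natural in $R$.
Expanding the action in monomials in the coordinates, we see that a representation is a module over the \emph{distribution algebra} $\Dist$, which has a basis dual to the monomials.
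Our $\Ext$ groups of representations are taken over this algebra.
For $\alpha\in\Z_2$, let $\chi_\alpha$ be the character $a_0^\alpha$.

By Milnor's theorem \cite{Milnor}, $\Dist(\Ug)=A$, and $\Gg$ acts on every graded $A$-module by
\begin{equation}
\label{eq:action}
\phi\cdot y=\sum_{I=(i_1,i_2,\dots)}a_0^{|y|}\,(a_1/a_0)^{i_1}(a_2/a_0)^{i_2}\cdots\,\Sq(I)\,y,
\end{equation}
where $\Sq(I)$ is the Milnor basis.
In a $w$-module, $\phi\cdot(wy)=\phi(w)\,(\phi\cdot y)$.
For $\phi\in\Gamma$ we have $\phi(w)+1=\phi(w+1)$, which is divisible by $w+1$.
So $\Gamma$ acts on the quotient of any $w$-module by $w+1$.

The algebra $C:=\Dist(T)$ is the algebra of locally constant functions $\Z_2\to\F$, and $h\in C$ acts on $\chi_\alpha$ by $h(\alpha)$.
For a $C$-module $V$, let $V_\alpha$ be its localization at the maximal ideal of $\alpha\in\Z_2$.
The local ring $C_\alpha$ is $\F$.
It follows that $\Hom_C(V,\chi_\alpha)$ is dual to $V_\alpha$ and that $\Ext^s_C(V,\chi_\alpha)=0$ for $s>0$.

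\begin{lem}
\label{lem:shapiro}
Let $M$ be a $w$-module and $V:=M[w^{-1}]/(w+1)$.
Then
$$\Ext_A^{s,t}\big(M\langle\gamma,\infty\rangle,\F\big)\cong\Ext^s_\Gamma(V,\chi_{\gamma+t+1}).$$
\end{lem}

\begin{proof}
Let $B$ be the graded algebra generated by $K$ and $A$ subject to the Cartan formula.
Its graded modules are the $w$-modules on which $w$ is invertible.
It is free over $A$ on the powers of $w$, so for every graded $B$-module $N$,
$$\Ext^s_A(N,\Sigma^t\F)\cong\Ext^s_B\big(N,\Hom_A(B,\Sigma^t\F)\big).$$
Since $\binom{-1-i}{i}=\pm\binom{2i}{i}$ is even for $i>0$, taking the coefficient of $w^{-1}$ is an $A$-linear map $\Sigma^{t+1}K\to\Sigma^t\F$.
Its adjoint $\Sigma^{t+1}K\to\Hom_A(B,\Sigma^t\F)$ is a non-zero map between graded $K$-modules of rank one.
Hence it is an isomorphism.

The element $w$ is a unit of degree one.
So $N\mapsto N^0\cong N/(w+1)$ is an equivalence from graded $B$-modules to modules over the degree zero part $B^0$.
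By Equation \ref{eq:action}, $\Gamma$ acts on $N^0$ by
$$\phi\cdot y=\sum_I(a_1/a_0)^{i_1}(a_2/a_0)^{i_2}\cdots\,w^{-|\Sq(I)|}\Sq(I)\,y.$$
The functions $a_i/a_0$ for $i\ge1$ are coordinates on $\Gamma$, and the elements $w^{-|\Sq(I)|}\Sq(I)$ are a basis of $B^0$.
Taking $N=B$, we obtain an isomorphism of algebras $\Dist(\Gamma)\cong B^0$ compatible with all these actions.

It remains to identify the two representations.
Modulo $w+1$, the group $\Gamma$ fixes $w$.
So $\Sigma^{t+1}K$ corresponds to $\chi_{t+1}$.
We also have $\phi\cdot U_0=\big(\phi(w)/(a_0w)\big)^\gamma U_0$; this is clear for integers $\gamma$ and follows in general by continuity.
So $M\langle\gamma,\infty\rangle$ corresponds to $V\otimes\chi_{-\gamma}$.
Tensoring both with $\chi_\gamma$ gives the claim.
\end{proof}

\begin{lem}
\label{lem:weights}
There is an isomorphism $\Gamma\cong\Gg$ that preserves $a_0$.
If $M$ is unstable and we use this isomorphism to let $\Gg$ act on $V=M[w^{-1}]/(w+1)$, then $V_\alpha=0$ for all $\alpha\notin\N$.
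\end{lem}

\begin{proof}
Let $\wp(x):=x^2+x$.
By division with remainder, the elements of $\Gamma(R)$ are uniquely of the form $\phi(x)=x+\psi(\wp(x))$, where $\psi$ is an additive polynomial with coefficients in $\mm$.
Put $\bar\phi(x):=x+\wp(\psi(x))$.
Then $\wp\circ\phi=\bar\phi\circ\wp$, and this equation determines $\bar\phi$.
So $\phi\mapsto\bar\phi$ is a homomorphism $\Gamma\to\Gg$ that preserves $a_0$.
It is bijective because $\psi\mapsto\psi+\psi^2$ is the identity plus a nilpotent additive map.

Consider the element $vx$ of $T(R)$ and write $v=1+u$.
Its preimage $\phi_v\in\Gamma(R)$ has $\psi(x)=\sum_{i\ge0}(ux)^{2^i}$.
The coefficients of $\phi_v$ are therefore
$$a_0=v,\qquad a_i=v^{2^{i-1}}+v^{2^i}\quad(i\ge1).$$

Let $y\in M$ have degree $p$.
By instability, $\Sq(I)y=0$ whenever $i_1+i_2+\cdots>p$.
So each non-zero term of Equation \ref{eq:action} has as its coefficient a monomial of degree $p$ in $a_0,a_1,\dots$.
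At $\phi_v$, such a monomial is a sum of powers $v^e$ in which $e$ is a sum of $p$ powers of two.
All these exponents lie in the set $S_p\subseteq\Z_2$ of numbers with at most $p$ non-zero binary digits.
Hence every $h\in C$ that vanishes on $S_p$ annihilates the image of $y$ in $V$.

The set $S_p$ is closed and contained in $\N$.
For $\alpha\notin\N$, we may thus choose $h$ vanishing on $S_p$ with $h(\alpha)=1$.
So $y$ is zero in $V_\alpha$.
The images of the homogeneous elements of $M$ span $V$, which proves $V_\alpha=0$.
\end{proof}

\begin{lem}
\label{lem:shift}
Let $V$ be a representation of $\Gg$ and let $\alpha\in\Z_2$.
If $V_{\alpha-i}=0$ for all $i\in\N$, then $\Ext^s_\Gg(V,\chi_{\alpha+s})=0$ for all $s\ge0$.
\end{lem}

\begin{proof}
We use induction on $s$.
The case $s=0$ follows from $V_\alpha=0$.

Let $s>0$.
Since $\Gg$ is the semidirect product of $\Ug$ and $T$, we have $\Dist(\Gg)=A\otimes C$ as a right $C$-module.
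The group $T$ acts by conjugation on the degree $i$ part $A^i$ through $\chi_i$.
Let $V'$ be the kernel of the surjection
$$\Dist(\Gg)\otimes_CV=A\otimes V\longrightarrow V.$$
This surjection splits over $T$, so $V'\cong\bigoplus_{i\ge1}A^i\otimes V$ as a representation of $T$.
Thus $V'_\beta=\bigoplus_{i\ge1}A^i\otimes V_{\beta-i}$, and $V'$ satisfies the hypothesis with $\alpha+1$ in place of $\alpha$.
In the exact sequence
$$\Ext_\Gg^{s-1}(V',\chi_{\alpha+s})\to\Ext^s_\Gg(V,\chi_{\alpha+s})\to\Ext^s_\Gg(A\otimes V,\chi_{\alpha+s}),$$
the left group is zero by induction.
The right group is $\Ext^s_C(V,\chi_{\alpha+s})=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Put $\alpha:=\gamma+1$.
Since $\gamma$ is generic, no $\alpha-i$ with $i\in\N$ lies in $\N$.
By Lemmas \ref{lem:shapiro} and \ref{lem:weights}, the group in question is $\Ext^s_\Gg(V,\chi_{\alpha+s})$, where $V$ satisfies the hypothesis of Lemma \ref{lem:shift}.
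\end{proof}

Because $M$ was arbitrary, vanishing in the limit implies vanishing at a finite stage that does not depend on $M$.

\begin{prop}
\label{prop:uniform}
Let $\gamma$ be generic and $s,c\in\N$.
There are $L>c$ and $b\in\N$ such that
$$\Ext^{s,s}_A\big(M\langle n,L\rangle,\F\big)\to\Ext^{s,s}_A\big(M\langle n,c\rangle,\F\big)$$
is zero for every unstable $w$-module $M$ and every $n\equiv\gamma\pmod{2^b}$.
\end{prop}

\begin{proof}
The group $\Ext_A^{s,s}(N,\F)$ is dual to $\tau(N):=\Tor^A_{s,s}(\F,N)$, which is computed by the bar complex in internal degree $s$.
The functor $\tau$ commutes with direct limits.
The functor $M\mapsto\tau(M\langle\gamma,L\rangle)$ also commutes with degreewise products of unstable modules, since each term of its bar complex is a finite sum of graded pieces of $M$.

Suppose that for every $L>c$ there is an unstable $M_L$ and a class $x_L\in\tau(M_L\langle\gamma,c\rangle)$ whose image in $\tau(M_L\langle\gamma,L\rangle)$ is non-zero.
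The degreewise product $M:=\prod_LM_L$ is an unstable $w$-module.
The class $(x_L)_L\in\tau(M\langle\gamma,c\rangle)$ has non-zero image at every finite stage.
It is therefore non-zero in $\tau(M\langle\gamma,\infty\rangle)$, contradicting Proposition \ref{prop:ext}.

So some $L$ works for all $M$ when $n$ is replaced by $\gamma$.
The two bar complexes involve only operations of degree at most $L+s$.
They depend only on $\gamma$ modulo $2^b$ once $2^b>L+s$.
\end{proof}

\section{Vanishing}
\label{sec:vanishing}

We now pass from $\Ext$ groups to homotopy groups.
The Adams spectral sequence shows that classes become divisible by two as they move along the tower.
One further step of the tower kills any class that is divisible enough.

\begin{lem}
\label{lem:divisible}
Let $\gamma$ be generic and $c\in\N$.
There are $L>c$ and $b\in\N$ such that, for every tower and every $n\ge L$ with $n\equiv\gamma\pmod{2^b}$, the image of $\pi_n(X_{n-L})\to\pi_n(X_{n-c})$ lies in $2\,\pi_n(X_{n-c})$.
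\end{lem}

\begin{proof}
Put $c_{c+1}:=c$.
For $s=c,c-1,\dots,0$ in turn, let $c_s$ be the number $L$ that Proposition \ref{prop:uniform} gives for $s$ and $c_{s+1}$.
Let $L:=c_0$, and let $b$ be the largest of the exponents that occur.

Apply the proposition to $M=H^*(Z,\partial Z)$.
The map $X_{n-c_s}\to X_{n-c_{s+1}}$ is zero on the term $E_2^{s,n+s}$ of the mod $2$ Adams spectral sequence.
So it takes classes in $\pi_n$ of Adams filtration at least $s$ to classes of filtration at least $s+1$.
Every class $y$ in the image of $\pi_n(X_{n-L})\to\pi_n(X_{n-c})$ therefore has filtration at least $c+1$.

Let $Y$ be the smash product of $X_{n-c}$ with the mod $2$ Moore spectrum $S^0\cup_2e^1$.
Its cohomology is free over the exterior algebra on $\Sq^1$ and is zero below degree $n-c$.
For such a module, Adams' vanishing theorem \cite[Theorem 2.1]{Adams} gives $\Ext_A^{s,t}=0$ for $t<n-c+2s$.
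In particular, $E_2^{s,n+s}(Y)=0$ for $s>c$.
The spectral sequence converges to the finite $2$-group $\pi_n(Y)$, so $y$ maps to zero there.
This means that $y$ is divisible by two.
\end{proof}

\begin{lem}
\label{lem:exponent}
For each $c\in\N$ there is an $e\in\N$ such that $2^e$ annihilates the image of $\pi_n(X_{n-c-1})\to\pi_n(X_{n-c})$, for every tower and every $n>c$.
\end{lem}

\begin{proof}
Triangulate $Z$ and let $Z'$ be its $(c+1)$-skeleton.
Every class in $\pi_n(X_{n-c-1})$ comes from the Thom space over the pair $(Z',Z'\cap\partial Z)$.
Fix an odd number $p>c$.
Over $Z'$, the bundle $\lambda$ is pulled back from the tautological bundle over $\RP^p$.
Our map is thus the cap product with the pull-back of a class in $\pi^0\big((\RP^p)^{-\lambda}\big)$.
Since $p$ is odd, the integral homology of $(\RP^p)^{-\lambda}$ is a finite $2$-group.
The same is then true of this cohomotopy group, and we let $2^e$ be its order.
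\end{proof}

\begin{thm}
\label{thm:main}
Let $\gamma\in\Z_2$ be generic and $c\in\N$.
There are $L>c$ and $b\in\N$ such that
$$\pi_n(X_{n-L})\to\pi_n(X_{n-c})$$
is zero for every tower and every $n\ge L$ with $n\equiv\gamma\pmod{2^b}$.
\end{thm}

\begin{proof}
Take $e$ from Lemma \ref{lem:exponent} and put $L_0:=c+1$.
For $i=1,\dots,e$, let $L_i$ be the number that Lemma \ref{lem:divisible} gives for $L_{i-1}$.
Let $L:=L_e$, and let $b$ be the largest exponent that occurs.
Each map $\pi_n(X_{n-L_i})\to\pi_n(X_{n-L_{i-1}})$ lands in the multiples of two.
So the image of $\pi_n(X_{n-L})$ in $\pi_n(X_{n-c-1})$ consists of multiples of $2^e$, and these map to zero in $\pi_n(X_{n-c})$.
\end{proof}

\begin{corr}
\label{corr:main}
Fix $c\in\N$.
For all $n$ outside a set of natural density zero, and for $n=2^j-2$ with $j$ large,
$$r(n,m),\ \wL(n,m),\ \wR(n,m)\ \le\ 2n-c\qquad\text{for every }m\le3n/2.$$
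\end{corr}

\begin{proof}
Since $c$ is arbitrary, Equation \ref{eq:widths} reduces the claim to the bound on $r$.
Let $\gamma$ be generic and take $L$ and $b$ from Theorem \ref{thm:main}.
The theorem stays true when $L$ is increased, so assume $L>2c+2$.
Let $n\ge2L$ with $n\equiv\gamma\pmod{2^b}$.
Proposition \ref{prop:removal} applies with $m=2n-L$ and $k=L-c$, and gives $r(n,2n-L)\le2n-c$.
Since $2n-L\ge3n/2$ and $r$ is non-decreasing in $m$, the bound holds for this $n$.

The choice $\gamma=-2$ covers $n=2^j-2$ for large $j$.
The generic numbers have full Haar measure in $\Z_2$, and each of them lies in a residue class $\gamma+2^b\Z_2$ as above.
For any $\epsilon>0$, finitely many of these classes have a union of measure greater than $1-\epsilon$.
The positive integers in this union have density greater than $1-\epsilon$, and all but finitely many satisfy the bound.
\end{proof}

\section{Examples}
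\label{sec:examples}

The product in the proof of Proposition \ref{prop:uniform} hides the constants.
Our first two examples obtain explicit dimensions by a direct computation that does not use Sections \ref{sec:modules} and \ref{sec:vanishing}.
The third shows that the word ``generic'' in Theorem \ref{thm:main} cannot be weakened.

The first two examples share the following setting.
Let $n\equiv2\pmod4$ with $n\ge6$, and let $q$ be the largest power of two with $q\le n$.
Then $q+2\le n\le2q-2$.
Take any tower and any $z\in\pi_n(X_0)$, and write $z_j$ for the image of $z$ in $\pi_n(X_j)$.
Each $X_j$ is a wedge over the components of $Z$, so we may assume $Z$ is connected.
The first lemma is the classical duality argument for relations among characteristic classes; compare \cite{BP}.

\begin{lem}
\label{lem:hurewicz}
For $j>q$, the Hurewicz image of $z_j$ in $H_n(X_j;\Z)$ is zero.
\end{lem}

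\begin{proof}
Let $y\in H^{n-q}(Z,\partial Z)$ and let $\bar w:=w+w^2+w^4+\cdots$, so that $\Sq\,\bar w=w$.
Steenrod squares of positive degree evaluate to zero on a homotopy class.
Therefore
$$\langle w^qy,z\rangle=\langle\bar wy,z\rangle=\langle\Sq(\bar wy),z\rangle=\langle w\,\Sq^{q-1}y,z\rangle.$$
The last term is zero because $q-1>n-q$.
So the mod $2$ Hurewicz image of $z_q$ vanishes.
The integral Hurewicz image of $z_{q+1}$ is the cap product of that of $z_q$ with the twisted integral Euler class of $\lambda$.
This Euler class is the twisted Bockstein of $1\in H^0(Z)$.
The cap product is thus, up to sign, a Bockstein of the mod $2$ image of $z_q$, and it vanishes.
\end{proof}

\begin{lem}
\label{lem:bottom}
Let $c\in\{1,2\}$ and $k:=n-c$.
If $z_k$ lies in the lowest filtration of the Atiyah--Hirzebruch spectral sequence of $X_k$, which is the image of $H_k(X_k;\pi_c(S^0))$, then $z_k=0$.
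\end{lem}

\begin{proof}
The group $\pi_c(S^0)$ has order two and is generated by $\eta^c$.
So $H_k(X_k;\pi_c(S^0))=H_0(Z,\partial Z)$, which is zero unless $Z$ is closed.
Suppose $Z$ is closed and $z_k\ne0$.
Then $z_k$ is $\eta^c$ on a bottom cell.

The classifying map of $\lambda$ sends our tower to the tower of stunted projective spaces $P_j:=\RP^\infty/\RP^{j-1}$.
The class $z_{k-2}$ shows that $\eta^c$ on the bottom cell of $P_k$ lifts to $P_{k-2}$.
Equivalently, $\varphi\circ\eta^c=0$, where $\varphi:S^{k-1}\to\RP^{k-1}/\RP^{k-3}$ is the attaching map of the $k$-cell.
Since $k-2\equiv2$ or $3\pmod4$, we have $\Sq^2w^{k-2}=w^k$.

If $c=1$, the target of $\varphi$ is stably the Moore spectrum $S^{k-2}\cup_2e^{k-1}$, and $\varphi$ is $\eta$ on its bottom cell.
Then $\varphi\circ\eta\ne0$, since $\eta^2$ is not divisible by two.
If $c=2$, the target is stably $S^{k-2}\vee S^{k-1}$, and the first component of $\varphi$ is $\eta$.
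Then $\varphi\circ\eta^2\ne0$, since $\eta^3\ne0$.
In both cases we have a contradiction.
\end{proof}

\begin{ex}
\label{ex:one}
We have $n-1>q$, so $z_{n-1}$ has zero integral Hurewicz image by Lemma \ref{lem:hurewicz}.
The space $X_{n-1}$ has no homology below degree $n-1$, so $z_{n-1}$ lies in the lowest filtration.
By Lemma \ref{lem:bottom}, $z_{n-1}=0$.

Proposition \ref{prop:removal} applies with $m=n$ and $c=1$, because $n-1>3$ and $2(2n-1)\ge3(n+1)$.
Thus
$$\wL(n,n)\le r(n,n)\le2n-1.$$
The first case is $n=6$.
\end{ex}

\begin{ex}
\label{ex:two}
Suppose in addition that $n-2$ is not a power of two.
Then $n\ge q+6$, and $z_{n-4}$ has zero integral Hurewicz image by Lemma \ref{lem:hurewicz}.
So $z_{n-4}$ is represented in the Atiyah--Hirzebruch spectral sequence by a permanent cycle
$$u\in H_{n-1}(X_{n-4};\pi_1(S^0))=H_{n-1}(X_{n-4}).$$
The differential $d^2$ on this row is dual to $\Sq^2$.
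Hence $u$ vanishes on the image of $\Sq^2$.

Every class in $H^{n-1}(X_{n-2})$ has the form $yU^{n-2}$ with $y\in H^1(Z,\partial Z)$.
We have $\Sq^2y=0$ and $n-4\equiv2\pmod4$.
So the pull-back of this class to $X_{n-4}$ is
$$w^2yU^{n-4}=\Sq^2\big(yU^{n-4}\big).$$
It follows that $u$ maps to zero in $H_{n-1}(X_{n-2})$.
Then $z_{n-2}$ lies in the lowest filtration, and $z_{n-2}=0$ by Lemma \ref{lem:bottom}.

Since $n\ge14$, Proposition \ref{prop:removal} applies with $m=n$ and $c=2$.
Thus $r(n,n)\le2n-2$, and Equation \ref{eq:widths} gives
$$\wL(n,n)\le2n-2\qquad\text{and}\qquad\wR(n,n)\le2n-1.$$
The first cases are $n=14,22,26,30$.
In particular, ReLU networks of width $27$ uniformly approximate every continuous map $[0,1]^{14}\to\R^{14}$.
\end{ex}

\begin{ex}
Let $\gamma=c-1$ with $c\in\N$, so that $\gamma$ is not generic.
For any $p$, take $Z:=\RP^p\times D^c$ with the tautological line bundle, and put $L:=p+c$.
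Then
$$X_{n-L}=\Sigma^c\big(\RP^{n-c}/\RP^{n-c-p-1}\big).$$
If $n-c+1$ is divisible by a large enough power of two, the top cell of this space splits off stably \cite{James}.
The resulting class in $\pi_n(X_{n-L})$ evaluates to $1$ on the pull-back of a class in $H^n(X_{n-c})$, since $w^p\ne0$.
So it is non-zero in $\pi_n(X_{n-c})$.
As $p$ is arbitrary, Theorem \ref{thm:main} fails at every non-generic $\gamma$.
\end{ex}

\end{document}
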